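\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}

\newcommand{\xv}{\bm{x}}
\newcommand{\yv}{\bm{y}}
\newcommand{\qv}{\bm{q}}
\newcommand{\Kv}{\bm{K}}
\newcommand{\ev}{\bm{e}}
\newcommand{\EF}{E_\mathrm{F}}
\newcommand{\ER}{E_\mathrm{R}}
\newcommand{\EFi}{E_\mathrm{Fi}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Complete Pauli blocking of light scattering at arbitrarily low density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spontaneous Raman scattering into a Fermi sea is known to be fully blocked at high
population imbalance if the Fermi energy $\EF$ exceeds four recoil energies $\ER$,
or one recoil energy if the excitation imparts no momentum. Both conditions require
several atoms per cubic wavelength. We show that no minimum density exists once the
blocking gas is allowed to be non-thermal. A stationary, hollow Fermi sea blocks
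emission in every direction at a density that vanishes in the high imbalance limit,
and we prove that no other state improves on this density by more than a constant
factor. For one scattering atom in a sphere much larger than the wavelength, we find
the exact threshold over all states and all beam profiles: complete blocking is
possible if and only if the resonant optical depth, evaluated at the peak density, is
at least nine. The number of blocking atoms then scales with the surface of the
sphere rather than its volume.
\end{abstract}

\section{Introduction}\label{sec:intro}

An atom that emits a photon must recoil. If the atom is a fermion and the motional
states it could reach are taken, the emission cannot occur
\cite{helmerson,busch,demarco}. This Pauli blocking has been observed in light
scattering from ultracold gases \cite{deb,margalit,sanner} and in stimulated emission
\cite{jannin}. The measured suppression is partial, and compressing the gas to
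strengthen it eventually causes three-body loss and heating \cite{margalit}.

Several routes to complete blocking are known. Busch \emph{et al} \cite{busch} found
that a cold excited atom in a Fermi sea stops decaying when $\EF>\ER$. For light
scattering, Shuve and Thywissen \cite{shuve} showed that focusing the beam gives a
modest gain, and that Raman scattering from a small minority population is fully
blocked when $\EF>4\ER$. Later work has used confinement below the optical wavelength
in three \cite{sandner}, two \cite{lyne} or one \cite{bilitewski} directions. Closest
to the present study, Wang \emph{et al} \cite{wang} recently proposed to fill the
levels of a thin disk-shaped trap in order of transition probability rather than
energy, which greatly reduces the number of atoms needed to close the inelastic decay
channels. To our knowledge, the lowest \emph{density} at which blocking can be
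complete has not been determined.

Here we address that question for the Raman process of \cite{shuve}. We use the
observation that only final states near the recoil energy matter \cite{busch}, and
the idea of leaving the other states empty \cite{wang}. What is new is that the
density threshold can be removed altogether, and that the remaining requirement can
be found by optimizing over all quantum states of the two components. For a minority
gas with Fermi energy $(1-\delta)\EF$, the threshold $4\ER$ is replaced by one of
order $\sqrt{1-\delta}\,\ER$. For a single atom in a sphere of radius $R$ much larger
than the wavelength $\lambda$, it is replaced by exactly $(9\lambda/4R)^{2/3}\ER$,
which is an optical depth of nine. In both statements $\EF$ is a measure of peak
density, as defined below.

Section~\ref{sec:methods} expresses the scattering rate through one-body density
matrices, and section~\ref{sec:filled} recovers the known thresholds.
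Section~\ref{sec:new} presents two low-density scenarios and the bounds that limit
them. Section~\ref{sec:conclusion} turns to experimental requirements.

\section{Methods}\label{sec:methods}

Fermions of mass $m$ occupy two internal states, a minority $i$ and a majority $f$.
Weak, far-detuned light with mode function $u(\xv)$ transfers an atom from $i$ to
$f$, while a photon of wave number $k=2\pi/\lambda$ leaves along the unit vector
$\ev$. The recoil energy is $\ER=\hbar^2k^2/2m$. We keep the assumptions of
\cite{shuve}: the Golden Rule applies, the light excites only $i$, only decay to $f$
is counted, and the two components are uncorrelated with each other. Each component
may otherwise be in any many-body state.

The rate is proportional to $\langle J^\dagger J\rangle$, where
$J=\int d^3x\,u(\xv)e^{-ik\ev\cdot\xv}\Psi_f^\dagger(\xv)\Psi_i(\xv)$. Let
$\gamma(\xv,\yv)=\langle\Psi_f^\dagger(\yv)\Psi_f(\xv)\rangle$ be the one-body
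density matrix of the majority, and $\gamma_i$ that of the minority. The Pauli
principle states that both lie between 0 and 1 as operators. Anticommuting the
$f$ fields and dividing by the rate at $\gamma=0$ gives the relative rate
\begin{equation}\label{eq:S}
S(\ev)=1-\Tr\left[\rho\,e^{ik\ev\cdot\xv}\gamma\,e^{-ik\ev\cdot\xv}\right],
\qquad
\rho=\frac{u\gamma_iu^*}{\Tr(u\gamma_iu^*)} .
\end{equation}
For density matrices diagonal in the trap levels, this is the fully quantum sum of
\cite{busch,shuve}. The beam enters only through $\rho$, so a bound that holds for
all $\rho$ also holds for focused or structured light.

The average of $S$ over directions is
\begin{equation}\label{eq:M}
M=1-\iint d^3x\,d^3y\;\rho(\yv,\xv)\,\gamma(\xv,\yv)\,j_0(k|\xv-\yv|),
\end{equation}
where $j_\ell$ is a spherical Bessel function. The average $M_\mathrm{dip}$ over a
dipole pattern of any polarization satisfies
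\begin{equation}\label{eq:dip}
M^2\le M_\mathrm{dip}\le\tfrac32M .
\end{equation}
Indeed, such a pattern is a mixture of weights $\frac32(1-c^2)$, with $c$ the cosine
of the angle to some axis. This gives the upper bound. Since $0\le S\le1$, the
weighted average at fixed $M$ is smallest when $S=1$ on $|c|>1-M$, and it then equals
$M^2(3-M)/2$. Thresholds for complete blocking are therefore the same for $M$ and
$M_\mathrm{dip}$, and we work with $M$.

To compare different states, let $n$ be the largest value of the majority density
$\gamma(\xv,\xv)$, and define
\begin{equation}\label{eq:EF}
\EF=\frac{\hbar^2}{2m}(6\pi^2n)^{2/3},
\qquad
b=2Rn\,\frac{6\pi}{k^2}=\frac{4R}{\lambda}\left(\frac{\EF}{\ER}\right)^{3/2}.
\end{equation}
For a large ideal gas in its ground state, $\EF$ is the usual Fermi energy. For other
states it measures density, and is not the energy of the highest occupied level. The
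quantity $b$ is the resonant optical depth across a sphere of radius $R$ filled to
density $n$. As in \cite{shuve}, the imbalance is $\delta=1-\EFi/\EF$, where $\EFi$
is the Fermi energy of the minority.

\section{Thresholds for a filled Fermi sea}\label{sec:filled}

Take uniform seas at zero temperature with Fermi wave numbers $k_i$ and
$k_\mathrm{F}$, and let $u=e^{i\Kv\cdot\xv}$. An atom with wave vector $\qv$ ends at
$\qv+\Kv-k\ev$, so $M=0$ exactly when $k_\mathrm{F}\ge k_i+K+k$. This reads
\begin{equation}\label{eq:filled}
\EF\ge\frac{(1+K/k)^2}{(1-\sqrt{1-\delta})^2}\,\ER .
\end{equation}
For a running wave, $K=k$, the limit $\delta\to1$ gives the threshold $4\ER$ of
\cite{shuve}. For $K=0$ it gives the threshold $\ER$ of \cite{busch}. We call the
latter case recoil-free excitation. By (\ref{eq:S}), it is equivalent to a running
wave acting on a minority that has been given the momentum $-\hbar\Kv$.

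No choice of minority state or beam lowers the threshold of a filled sea further.
Opposite emission directions lead to final wave vectors $2k$ apart, and if
$k_\mathrm{F}<k$ at most one of them is occupied. Hence $M\ge1/2$ whenever
$\EF<\ER$. Nor does tight confinement lower the density. A single blocking atom in an
oscillator ground state of width $\eta/k$ gives $M\approx\eta^2$ for $\eta\ll1$
\cite{sandner}, but its peak density corresponds to $\EF\approx2.4\,\ER/\eta^2$.

\section{Scenarios with complete blocking at low density}\label{sec:new}

We now change the state of the majority. Section~\ref{sec:hollow} gives a stationary
state that blocks an entire minority gas, and section~\ref{sec:bound} shows that its
density is optimal up to a constant. Section~\ref{sec:single} finds the exact
threshold for one minority atom.

\subsection{Hollow Fermi sea}\label{sec:hollow}

With recoil-free excitation and $k_i\le k$, all final wave vectors lie in the shell
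$k-k_i\le|\qv|\le k+k_i$. Let the majority fill this shell and nothing else. This is a
stationary state of the ideal gas, and it gives $S(\ev)=0$ in every direction. Its
density is $n=(6k^2k_i+2k_i^3)/6\pi^2$, so that
\begin{equation}\label{eq:hollow0}
\EF^{3/2}=6\ER\,\EFi^{1/2}+2\EFi^{3/2}.
\end{equation}
In terms of the imbalance, for $\delta\ge3/4$,
\begin{equation}\label{eq:hollow}
\EF=\frac{6\sqrt{1-\delta}}{1-2(1-\delta)^{3/2}}\,\ER .
\end{equation}
Unlike (\ref{eq:filled}), this tends to zero as $\delta\to1$.
Table~\ref{tab} compares the two.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
 & $\delta=0.9$ & $0.99$ & $0.999$ & $\delta\to1$\\
\hline
Filled sea, running wave (\ref{eq:filled}) & 8.56 & 4.94 & 4.27 & 4\\
Filled sea, recoil-free (\ref{eq:filled}) & 2.14 & 1.23 & 1.07 & 1\\
Hollow sea (\ref{eq:hollow}) & 2.03 & 0.60 & 0.19 & 0\\
Lower bound for all states (\ref{eq:lower}) & 0.56 & 0.18 & 0.056 & 0\\
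\hline
\end{tabular}
\caption{The value of $\EF/\ER$ needed for complete blocking. The majority density is
proportional to $\EF^{3/2}$.\label{tab}}
\end{table}

The effect survives trapping, quantized motion and finite temperature. Let
$H=p^2/2m+V(\xv)$ with a confining potential $V\ge0$, and let $\rho$ and $\gamma$ be
diagonal in the eigenstates of $H$. Choose an energy $E_0\le\ER$ and a margin
$0<w\le2\ER$, and set
\begin{equation}\label{eq:window}
E_\pm=\left(\sqrt{\ER}\pm\sqrt{E_0}\right)^2\pm w .
\end{equation}
Let $\nu_i$ be the fraction of minority atoms with energy above $E_0$, and suppose
that every majority level in $[E_-,E_+]$ has occupation at least $1-\nu_f$. Then, in
every direction,
\begin{equation}\label{eq:trap}
S(\ev)\le\nu_i+\nu_f+
\begin{cases}
4\ER E_0/w^2 & \text{in any trap},\\[2pt]
2\exp\left(-w^2/4\ER\hbar\omega_\mathrm{max}\right) & \text{in a harmonic trap},
\end{cases}
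\end{equation}
where $\omega_\mathrm{max}$ is the largest of the three trap frequencies.

To prove (\ref{eq:trap}), we need only bound the probability that an eigenstate
$\psi$ of energy $\epsilon\le E_0$ is kicked out of $[E_-,E_+]$. This interval
contains all energies within $2\sqrt{\ER\epsilon}+w$ of $\epsilon+\ER$. Now
\begin{equation}
(H-\epsilon-\ER)\,e^{-ik\ev\cdot\xv}\psi
=-\frac{\hbar k}{m}\,e^{-ik\ev\cdot\xv}\,\ev\cdot\bm{p}\,\psi ,
\end{equation}
and the squared norm of the right-hand side is at most $4\ER\epsilon$. Chebyshev's
inequality gives the first line of (\ref{eq:trap}). The second line is derived in
appendix~\ref{app:trap}.

If only $[E_-,E_+]$ is filled, the Thomas--Fermi density is proportional to
$(E_+-V)_+^{3/2}-(E_--V)_+^{3/2}$, where $(x)_+=\max(x,0)$. It is largest at $V=0$,
so $\EF^{3/2}=E_+^{3/2}-(E_-)_+^{3/2}$. In the semiclassical regime considered in
\cite{shuve}, we can let $\omega_\mathrm{max}\to0$ and then $w\to0$. At zero
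temperature, with $E_0=\EFi$, this shows that (\ref{eq:hollow}) holds unchanged in a
tri-axial harmonic trap. At finite temperature, $E_0$ must be raised by several
$k_\mathrm{B}T$ to keep $\nu_i$ small.

\subsection{Lower bound on the density}\label{sec:bound}

Let the minority be confined to a region $\Omega$, and let $N_\Omega$ be the mean
number of majority atoms there. No other restriction is placed on $\rho$ or $\gamma$.
We separate short and long distances in (\ref{eq:M}), a device borrowed from Fourier
restriction theory \cite{tomas,frank}. For any $a>0$, write
\begin{equation}\label{eq:split}
j_0(kr)=j_0(kr)e^{-ar}+j_0(kr)(1-e^{-ar}).
\end{equation}
The first term has the Fourier transform
\begin{equation}
F(q)=\frac{8\pi a}{(q^2-k^2+a^2)^2+4a^2k^2}\le\frac{2\pi}{ak^2}.
\end{equation}
Its contribution to $1-M$ is $\int F(q)\,Q(\qv)\,d^3q/(2\pi)^3$, where
$Q(\qv)=\Tr[\rho\,e^{i\qv\cdot\xv}\gamma\,e^{-i\qv\cdot\xv}]\ge0$. Expanding $\rho$
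and $\gamma$ in their orbitals and using Parseval's theorem,
\begin{equation}
\int\frac{d^3q}{(2\pi)^3}\,Q(\qv)=\int d^3x\,\rho(\xv,\xv)\gamma(\xv,\xv)\le n .
\end{equation}
The second term of (\ref{eq:split}) is at most $a/k$ in magnitude. Also
$\iint_{\Omega\times\Omega}|\gamma|^2\le N_\Omega$, because $\gamma^2\le\gamma$. The
Cauchy--Schwarz inequality then gives
\begin{equation}
1-M\le\frac{2\pi n}{ak^2}+\frac{a}{k}\sqrt{N_\Omega\Tr\rho^2}.
\end{equation}
Minimizing over $a$ and using (\ref{eq:EF}), we obtain
\begin{equation}\label{eq:general}
(1-M)^4\le\frac{16}{9\pi^2}\left(\frac{\EF}{\ER}\right)^3N_\Omega\Tr\rho^2 .
\end{equation}

Suppose that $N_i$ minority atoms are illuminated with uniform intensity. The Pauli
principle for the minority gives $\Tr\rho^2\le1/N_i$. Defining $\EFi$ from the mean
density $N_i/|\Omega|$, we have $N_\Omega/N_i\le(1-\delta)^{-3/2}$, and hence
\begin{equation}\label{eq:lower}
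\EF\ge\left(\frac{3\pi}{4}\right)^{2/3}(1-M)^{4/3}\sqrt{1-\delta}\;\ER .
\end{equation}
The numerical factor is 1.77. Together, (\ref{eq:hollow}) and (\ref{eq:lower}) show
that the optimal threshold scales as $\sqrt{1-\delta}\,\ER$ at high imbalance, with a
coefficient between 1.77 and 6. We have not determined this coefficient.

Imbalance is essential. The incoherent scattering of a single-component ideal gas is
given by (\ref{eq:S}) with $\gamma_i=\gamma$, so that $N_\Omega=N_i$. Under uniform
illumination, (\ref{eq:general}) then forces $M\to1$ as $\EF/\ER\to0$, whichever
orbitals are filled.

\subsection{Exact threshold for a single atom}\label{sec:single}

The extreme case of imbalance is one minority atom. Confine it to a sphere of radius
$R$, and let $M_\mathrm{min}$ be the infimum of $M$ over all $\rho$ in the sphere and
all $\gamma$ whose density there is at most $n$. We prove that, as $kR\to\infty$ at
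fixed optical depth $b$,
\begin{equation}\label{eq:nine}
M_\mathrm{min}\to0\quad\text{if and only if}\quad b\ge9 .
\end{equation}
More precisely, for $b<9$,
\begin{equation}\label{eq:sandwich}
\max_{b/9\le s\le1}\,(1-s^2)^{3/2}\left(1-\frac{b}{9s}\right)-o(1)
\;\le\;M_\mathrm{min}\;\le\;1-\frac b9+o(1).
\end{equation}
The threshold density is $n_\mathrm{c}=3k^2/4\pi R$, or
$\EF=(9\lambda/4R)^{2/3}\ER$. By comparison, the condition $\EF>4\ER$ means
$b>32R/\lambda$, which grows without limit with the size of the sample.

Since $M$ is linear in $\rho$, it suffices to consider pure states $\psi$. Define the
partial waves and their weights
\begin{equation}
\varphi_{\ell\mu}=\sqrt{4\pi}\,j_\ell(kr)Y_{\ell\mu},
\qquad
p_\ell(kr)=\sum_\mu|\varphi_{\ell\mu}|^2=(2\ell+1)j_\ell(kr)^2 ,
\end{equation}
which satisfy $\sum_\ell p_\ell=1$. The addition theorem for $j_0$ turns (\ref{eq:M})
into
\begin{equation}\label{eq:partial}
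1-M=\sum_{\ell\mu}g_{\ell\mu},
\qquad
g_{\ell\mu}=\langle\psi\varphi_{\ell\mu}|\gamma|\psi\varphi_{\ell\mu}\rangle .
\end{equation}

Let $\sigma=r/R$, and let $\beta_\ell=\sqrt{\ell(\ell+1)}/kR$ be the scaled impact
parameter. Appendix~\ref{app:bessel} proves two limits for $kR\to\infty$. For any
bounded continuous function $\tau$, uniformly in $0\le\sigma\le1$,
\begin{equation}\label{eq:F1}
\sum_\ell p_\ell(kr)\,\tau(\beta_\ell)
=\int_0^1\tau\big(\sigma\sqrt{1-c^2}\big)\,dc+o(1).
\end{equation}
For fixed $0<s\le1$, uniformly in $\ell$,
\begin{equation}\label{eq:F2}
\int_{r<R/s}(1-s^2\sigma^2)\,|\varphi_{\ell\mu}|^2\,d^3x
=\frac{(1-s^2\beta_\ell^2)_+^{3/2}+o(1)}{s\,n_\mathrm{c}} .
\end{equation}
Both halves of the proof also use the elementary integral
\begin{equation}\label{eq:F3}
\int_0^1\frac{dc}{[1-\sigma^2(1-c^2)]^{3/2}}=\frac{1}{1-\sigma^2},
\qquad 0\le\sigma<1 .
\end{equation}

\paragraph{An optical depth of nine is sufficient.}
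Give the minority atom the parabolic profile
\begin{equation}\label{eq:psi}
\psi=\left[\frac{15}{8\pi R^3}(1-\sigma^2)\right]^{1/2}.
\end{equation}
The functions $\psi\varphi_{\ell\mu}$ are mutually orthogonal. By (\ref{eq:F2}) with
$s=1$, their squared norms are
\begin{equation}
\Lambda_\ell=\frac{5}{2(kR)^2}\left[(1-\beta_\ell^2)_+^{3/2}+o(1)\right].
\end{equation}
Fix $0<\beta_*<1$, and place one majority atom in each orbital
$\psi\varphi_{\ell\mu}/\sqrt{\Lambda_\ell}$ with $\beta_\ell\le\beta_*$. For this
Slater determinant, (\ref{eq:partial}) is a Riemann sum,
\begin{equation}\label{eq:achieve}
1-M=\sum_{\beta_\ell\le\beta_*}(2\ell+1)\Lambda_\ell
\;\longrightarrow\;\int_0^{\beta_*}5\beta(1-\beta^2)^{3/2}d\beta
=1-(1-\beta_*^2)^{5/2}.
\end{equation}
The majority density is
\begin{equation}
|\psi|^2\sum_{\beta_\ell\le\beta_*}\frac{p_\ell}{\Lambda_\ell}
\le[1+o(1)]\,n_\mathrm{c}\,(1-\sigma^2)
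\sum_\ell\frac{p_\ell}{[1-\min(\beta_\ell,\beta_*)^2]^{3/2}}
\le[1+o(1)]\,n_\mathrm{c},
\end{equation}
uniformly in the sphere. The last step uses (\ref{eq:F1}) and (\ref{eq:F3}).

To respect the limit $n=bn_\mathrm{c}/9$ exactly, multiply all occupations by a common
factor $\min(1,b/9)-o(1)$. This multiplies $1-M$ by the same factor. Taking
$kR\to\infty$ and then $\beta_*\to1$ shows that $M_\mathrm{min}\to0$ for $b\ge9$, and
gives the upper bound in (\ref{eq:sandwich}).\footnote{The sharp edge of
(\ref{eq:psi}) is not essential. Replacing $\psi$ by a smooth normalized $\psi'$ at
fixed $\gamma$ changes $M$ by at most $2\|\psi-\psi'\|$.}

\paragraph{An optical depth of nine is necessary.}
Now let $\psi$ and $\gamma$ be arbitrary, with no symmetry assumed. The numbers
$g_{\ell\mu}$ are constrained in two ways. The Pauli principle gives
\begin{equation}\label{eq:c1}
g_{\ell\mu}\le\|\psi\varphi_{\ell\mu}\|^2 .
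\end{equation}
For the density constraint, take a radial weight $\chi(r)$ that is bounded and bounded
away from zero, and put $I_\ell=\int_{r<R}\chi|\varphi_{\ell\mu}|^2d^3x$. The
functions $\sqrt{\chi/I_\ell}\,\varphi_{\ell\mu}$ are orthonormal in the sphere. The
expectation values of the positive operator $\chi^{-1/2}\psi^*\gamma\,\psi\chi^{-1/2}$
in these functions cannot add up to more than its trace, so
\begin{equation}\label{eq:c2}
\sum_{\ell\mu}\frac{g_{\ell\mu}}{I_\ell}\le n\int\frac{|\psi|^2}{\chi}\,d^3x .
\end{equation}
By (\ref{eq:partial}),
$M=\sum_{\ell\mu}(\|\psi\varphi_{\ell\mu}\|^2-g_{\ell\mu})$, and by (\ref{eq:c1})
every term is non-negative. Multiplying the terms by numbers $0\le\tau_\ell\le1$ can
only reduce the sum. With (\ref{eq:c2}), this yields an inequality valid at any size:
\begin{equation}\label{eq:dual}
M\ge\int d^3x\,|\psi|^2\left[\sum_\ell\tau_\ell\,p_\ell(kr)
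-\frac{n}{\chi(r)}\sup_\ell(\tau_\ell I_\ell)\right].
\end{equation}

Fix $s$ with $b/9<s<1$, and choose
\begin{equation}
\chi=1-s^2\sigma^2,
\qquad
\tau_\ell=\left[\frac{1-s^2}{1-s^2\min(\beta_\ell,1)^2}\right]^{3/2}.
\end{equation}
Equations (\ref{eq:F1}) and (\ref{eq:F3}) give
$\sum_\ell\tau_\ell p_\ell=(1-s^2)^{3/2}/\chi+o(1)$. Since $I_\ell$ is no larger than
the left-hand side of (\ref{eq:F2}), we also have
$\tau_\ell I_\ell\le[(1-s^2)^{3/2}+o(1)]/sn_\mathrm{c}$ for all $\ell$. The bracket in
(\ref{eq:dual}) is therefore at least
\begin{equation}
\frac{(1-s^2)^{3/2}}{\chi(r)}\left(1-\frac{b}{9s}\right)-o(1),
\end{equation}
with an error independent of $r$, $\psi$ and $\gamma$. Because $\chi\le1$, the lower
bound in (\ref{eq:sandwich}) follows. Its limit is positive for every $b<9$, which
completes the proof of (\ref{eq:nine}).

\paragraph{Consequences.}
The simpler choice $\chi=\tau_\ell=1$ in (\ref{eq:dual}) gives a bound with no
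asymptotic error. Using (\ref{eq:Gmax}) for $I_\ell$, we find
\begin{equation}\label{eq:six}
1-M\le\frac b6\left(1+\frac{1}{2kR}\right).
\end{equation}
Here $b/6$ is also the superradiant enhancement of single-photon decay in a large
uniform sphere \cite{svidzinsky}. Optical depth is known to limit cooperative emission
\cite{rusconi}, and (\ref{eq:six}) shows that it limits Pauli blocking as well.

The state that reaches the threshold has one atom per partial wave, and thus about
$(kR)^2$ atoms. A filled sea with $\EF=4\ER$ has $16(kR)^3/9\pi$ atoms in the same
sphere. The scaling with area holds for any $\psi$. If $N=L^2$ atoms fill the span of
the $\psi\varphi_{\ell\mu}$ with $\ell<L$, then
$M\le\int|\psi|^2\sum_{\ell\ge L}p_\ell\,d^3x$. Since
$\sum_\ell\ell(\ell+1)p_\ell(z)=2z^2/3$, Markov's inequality gives
\begin{equation}\label{eq:area}
M\le\frac{2k^2\langle r^2\rangle}{3N}.
\end{equation}

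This also improves on selective filling of trap levels, the strategy of \cite{wang},
when that strategy is applied in three dimensions. Let $\psi$ be the ground state of
an isotropic oscillator with $\eta^2=\ER/\hbar\omega\gg1$. Recoil populates the level
with $v$ quanta with probability $e^{-\eta^2}\eta^{2v}/v!$. Within that level, the
normalized states reached for directions $\ev$ and $\ev'$ have overlap
$(\ev\cdot\ev')^v$. The largest eigenvalue of their angular average is at most the
average of $|\ev\cdot\ev'|^v$, which is $1/(v+1)$. One stationary orbital therefore
blocks at most a fraction
$\max_v e^{-\eta^2}\eta^{2v}/(v+1)!\simeq1/(\sqrt{2\pi}\,\eta^3)$ of the emission. A
given suppression requires at least of order $\eta^3$ atoms in eigenstates of this
trap, however they are chosen, whereas (\ref{eq:area}) achieves it with of order
$\eta^2$.

\section{Experimental realization and conclusion}\label{sec:conclusion}

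Consider $^6$Li at $\lambda=671$\,nm, with a minority Fermi energy
$\EFi=10^{-3}\ER\approx k_\mathrm{B}\times3.5$\,nK. Complete blocking by a filled sea
requires $1.2\times10^{14}$\,cm$^{-3}$ with a running wave, or
$1.5\times10^{13}$\,cm$^{-3}$ with recoil-free excitation. The hollow sea requires
$2.6\times10^{12}$\,cm$^{-3}$. For one atom in a sphere of radius 20\,$\mu$m, the
asymptotic threshold is $n_\mathrm{c}\approx1\times10^{12}$\,cm$^{-3}$, about one
hundredth of the density at $\EF=4\ER$. The price of a lower majority density is a
colder minority. The majority atoms must also still move at about the recoil velocity.

Recoil-free excitation can use three beams whose wave vectors add to zero
\cite{hong,panelli}. Alternatively, the minority can be given a momentum kick just
before a probe pulse that is short compared with the trap period. In either case the
detuning should be much larger than $b$ line widths, so that the majority neither
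reabsorbs nor appreciably refracts the scattered light. As in \cite{shuve}, decay back
to $i$ is not blocked by the majority. It has to be weak, or else separated from the
signal by measuring the transfer of population from $i$ to $f$.

One possible way to prepare a hollow sea is to let a degenerate reservoir with Fermi
energy $E_+-E_-$ flow through an empty well of depth $E_-$. In the absence of
collisions, Liouville's theorem implies that trajectories entering from the reservoir
are fully occupied, while bound trajectories stay empty. Identical fermions have no
$s$-wave collisions to fill the hole, but collisions with the minority would have to be
tuned away or outrun. We have not modelled this loading or the lifetime of the state.
The optimal state of section~\ref{sec:single} is harder to make, since it is not
stationary and would disperse in a time of order $mR/\hbar k$. Its main role is to
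establish the limit.

To conclude, complete Pauli blocking of Raman scattering does not require any fixed
number of atoms per cubic wavelength. A hollow Fermi sea achieves it at
$\EF\approx6\sqrt{1-\delta}\,\ER$, and this scaling cannot be improved. For a single
atom in a large sphere, the necessary and sufficient condition is an optical depth of
nine. The sharp constant for many minority atoms remains open, as does the case of
components that are correlated with each other, for example by pairing.

\appendix
\numberwithin{equation}{section}

\section{Energy transfer in a harmonic trap}\label{app:trap}

Along axis $j$, recoil acts as a displacement operator $D(\alpha_j)$ with
$|\alpha_j|^2=\ER e_j^2/\hbar\omega_j$. For one oscillator with number operator
$\hat v$, the Baker--Campbell--Hausdorff formula gives
\begin{equation}
D^\dagger e^{\theta\hat v}De^{-\theta\hat v}
=e^{|\alpha|^2(e^\theta-1)}\,
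e^{\alpha(e^\theta-1)\hat a^\dagger}\,e^{\alpha^*(1-e^{-\theta})\hat a}.
\end{equation}
Its expectation value in the level $v$ is the generating function of the change
$\Delta v$ in the quantum number. With $y=4|\alpha|^2\sinh^2(\theta/2)$,
\begin{equation}
\langle e^{\theta\Delta v}\rangle
=e^{|\alpha|^2(e^\theta-1)}\sum_{l=0}^v\binom{v}{l}\frac{y^l}{l!}
\le\exp\left[|\alpha|^2(e^\theta-1)+4|\alpha|\sqrt v\,\sinh\frac{|\theta|}{2}\right],
\end{equation}
since the sum is at most $\sum_l(vy)^l/(l!)^2\le e^{2\sqrt{vy}}$.

The total energy transfer is $W=\sum_j\hbar\omega_j\Delta v_j$. Put
$\theta_j=t\hbar\omega_j$ with $|t|\hbar\omega_\mathrm{max}\le1$. For $|\theta|\le1$
we have $e^\theta-1\le\theta+0.72\,\theta^2$ and
$4\sinh(|\theta|/2)\le2|\theta|+0.09\,\theta^2$. The Cauchy--Schwarz inequality gives
$\sum_j|\alpha_j|\sqrt{v_j}\,\hbar\omega_j\le\sqrt{\ER\epsilon}\le\ER$. Multiplying
the three generating functions, we find
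\begin{equation}
\ln\langle e^{tW}\rangle\le t\ER+2|t|\sqrt{\ER\epsilon}
+t^2\ER\hbar\omega_\mathrm{max}.
\end{equation}
Markov's inequality with $t=\pm w/(2\ER\hbar\omega_\mathrm{max})$, which is allowed
because $w\le2\ER$, now yields
\begin{equation}
\mathrm{Prob}\left(|W-\ER|>2\sqrt{\ER\epsilon}+w\right)
\le2\exp\left(-\frac{w^2}{4\ER\hbar\omega_\mathrm{max}}\right).
\end{equation}
This is the second line of (\ref{eq:trap}).

\section{Partial-wave sums}\label{app:bessel}

Equations (\ref{eq:F1}) and (\ref{eq:F2}) express the ray limit of spherical waves,
which is familiar from the theory of collective decay \cite{svidzinsky} and from
estimates with radial weights \cite{barcelo}. We give a proof because we need
uniform errors.

In the expansion $e^{izc}=\sum_\ell(2\ell+1)i^\ell j_\ell(z)P_\ell(c)$, the even terms
add to $\cos zc$ and the odd terms to $i\sin zc$. The Legendre operator
$\mathcal L=-\partial_c(1-c^2)\partial_c$ has eigenvalues $\ell(\ell+1)$. For each
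integer $d\ge0$, it follows that
\begin{align}\label{eq:moments}
\sum_{\ell\ \mathrm{even}}p_\ell(z)\,[\ell(\ell+1)]^d
&=\int_0^1\cos(zc)\,\mathcal L^d\cos(zc)\,dc\nonumber\\
&=\frac{z^{2d}}{2}\int_0^1(1-c^2)^d\,dc+O\big((1+z)^{2d-1}\big).
\end{align}
The leading term arises when all derivatives act on the cosine. The oscillating part
of $\cos^2zc$ contributes at lower order, by one integration by parts. The same
estimate holds for odd $\ell$, with sines in place of cosines. For $d=1$, the two
integrals add to exactly $2z^2/3$.

Adding the two parities at $z=\sigma kR$ shows that each moment of $\beta_\ell^2$
under the weights $p_\ell$ differs by $O(1/kR)$ from the same moment of
$\sigma^2(1-c^2)$, with $c$ uniform on $[0,1]$. A distribution of bounded support is
determined by its moments. The distributions therefore converge along every sequence
in which $kR\to\infty$ and $\sigma$ tends to a limit in $[0,1]$. By compactness of
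this interval, (\ref{eq:F1}) holds uniformly in $\sigma$.

Next let $G_\ell(z)=\int_0^zt^2j_\ell(t)^2dt$. The recurrence relations
\begin{equation}
j_\ell+j_{\ell+2}=\frac{2\ell+3}{z}\,j_{\ell+1},
\qquad
j_\ell-j_{\ell+2}=2j_{\ell+1}'+\frac{j_{\ell+1}}{z}
\end{equation}
multiply to $z^2(j_\ell^2-j_{\ell+2}^2)=(zp_{\ell+1})'$. Integrating and summing,
with $G_\ell\to0$ as $\ell\to\infty$, gives the classical identity
\begin{equation}\label{eq:G}
G_\ell(z)=z\,[\,p_{\ell+1}(z)+p_{\ell+3}(z)+p_{\ell+5}(z)+\cdots].
\end{equation}
The weights of one parity add to $\frac12\pm\sin(2z)/4z$, so
\begin{equation}\label{eq:Gmax}
\int_{r<R}|\varphi_{\ell\mu}|^2d^3x=\frac{4\pi}{k^3}G_\ell(kR)
\le\frac{2\pi R}{k^2}\left(1+\frac1{2kR}\right).
\end{equation}

By (\ref{eq:G}), $G_\ell/z$ is a tail sum over one parity. By (\ref{eq:moments}), the
distribution of $\sqrt{\ell(\ell+1)}/z$ within either parity converges to that of
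$\sqrt{1-c^2}$, with total weight $1/2$. The limiting weight above $\beta$ is
$\frac12(1-\beta^2)_+^{1/2}$. This function is continuous, so the monotone tail sums
converge to it uniformly. Hence, uniformly in $\ell$,
\begin{equation}\label{eq:Gasym}
G_\ell(z)=\tfrac12\left[z^2-\ell(\ell+1)\right]_+^{1/2}+o(z),
\end{equation}
and the error is at most $z$ for all $z$. Finally, put $Z=kR/s$ and integrate by parts.
The left-hand side of (\ref{eq:F2}) becomes
\begin{equation}
\frac{8\pi}{k^3Z^2}\int_0^Zz\,G_\ell(z)\,dz
=\frac{4\pi Z}{3k^3}\left[\left(1-\frac{\ell(\ell+1)}{Z^2}\right)_+^{3/2}+o(1)\right].
\end{equation}
Since $4\pi Z/3k^3=1/sn_\mathrm{c}$, this is (\ref{eq:F2}).

\end{document}
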